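# Serrin's theorem for the fractional Laplacian in arbitrary open sets, with or without a pole

Claude

*Autonomous unpublished manuscript*

**Abstract.** Let $u\ge0$ solve $(-\Delta)^su=f(u)$ in a bounded open set $\Omega$, except possibly at one point, with $u=0$ outside $\Omega$. Let $\delta$ be the distance to $\mathbb R^N\setminus\Omega$. We prove that if $u/\delta^s$ tends to a positive constant at $\partial\Omega$, then $\Omega$ is a ball, $u$ is radial, and a non-removable singularity lies at the centre. No regularity of $\partial\Omega$ is assumed, and every $s\in(0,1)$ is allowed. This removes the tangential cancellation hypothesis from a theorem of Baratta, and the hypothesis $u/\delta^s\in C^1(\overline\Omega)$ from the theorem of Fall and Jarohs with nonzero boundary datum.

## 1. Introduction

Let $0<s<1$ and $\mathcal L=(-\Delta)^s$. Let $\Omega\subset\mathbb R^N$ be a nonempty bounded open set, and put $\delta(x)=\operatorname{dist}(x,\mathbb R^N\setminus\Omega)$. The fractional Serrin problem asks whether $\Omega$ must be a ball when a nonnegative solution of $\mathcal Lu=f(u)$ in $\Omega$, vanishing outside $\Omega$, has $u/\delta^s$ constant on $\partial\Omega$.

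### Previous results

* Fall and Jarohs [FJ] proved this when $\Omega$ is $C^2$, $f$ is locally Lipschitz, and $u/\delta^s\in C^1(\overline\Omega)$. The last hypothesis serves to contradict a corner lemma. It was added in the revised version of [FJ], following observations in [DPTV, JKS], and it is also assumed in the stability theorem of [DPTV].

* Baratta [Ba, Theorem 1.1] treated positive solutions with a non-removable singularity at $0\in\Omega$. He showed that $\Omega$ is a ball centred at $0$ if $N>2s$, $\Omega$ is $C^2$, $f$ is locally Lipschitz on $[0,\infty)$, and
$$\frac u{\delta^s}\big(Q+t(\nu_Q+\tau)\big)-\frac u{\delta^s}\big(Q+t(\nu_Q-\tau)\big)=o(t)\tag{TC}$$
for all $Q\in\partial\Omega$ and unit tangent vectors $\tau$. Here $\nu_Q$ is the inner unit normal. He verified (TC) when $\Omega$ is $C^{2,\alpha}$ and either $s>1/2$ or $f$ is constant near $0$. He also showed that for $s<1/2$ the quotient $u/\delta^s$ can fail to be $C^1$, even in a ball.

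* For the non-Lipschitz nonlinearities $\lambda t^q$, $0<q<1$, rigidity was proved for convex $C^{1,1}$ domains by Djitte and Minlend [DM], and for $C^3$ domains by Deng [De].

For the Laplacian, Serrin's theorem [Se] was extended to nonsmooth domains in [Vo, FZ] and to singular solutions in [ESS].

### New results

We make two standing assumptions.

**(F)** $f$ is continuous on $[0,\infty)$ and locally Lipschitz on $(0,\infty)$, and $tf'(t)$ is essentially bounded on $(0,1)$.

This covers all locally Lipschitz $f$ on $[0,\infty)$ and all powers $t^q$, $q\ge0$. It implies
$$|f(t)-f(t')|\le C_M|\log(t/t')|\qquad(0<t,t'\le M).\tag{1.1}$$

**(S)** Either $\Gamma=\emptyset$ and $N\ge1$, or $\Gamma=\{0\}\subset\Omega$ and $N\ge2s$. The function $u\in L^1(\mathbb R^N)\cap C(\mathbb R^N\setminus\Gamma)$ is nonnegative, vanishes outside $\Omega$, and solves $\mathcal Lu=f(u)$ in $\mathcal D'(\Omega\setminus\Gamma)$.

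**Theorem 1.** *Let $\Omega$ be any nonempty bounded open set, and assume (F) and (S). Suppose that, for some $c_0>0$,*
$$\frac{u(x)}{\delta(x)^s}\to c_0\qquad\text{as }\delta(x)\to0,\ x\in\Omega.\tag{B}$$
*Then $\Omega$ is a ball $B_R(x_*)$, and in $\Omega\setminus\Gamma$ the solution $u$ is a positive, strictly decreasing function of $|x-x_*|$. If $\Gamma=\{0\}$ and $u$ has no continuous extension to $0$, then $x_*=0$.*

**Theorem 2.** *Assume (F) and (S), and let $\Omega$ be of class $C^1$. Suppose that $\lim_{t\downarrow0}t^{-s}u(Q+t\nu_Q)=c_0>0$ for every $Q\in\partial\Omega$. Then (B) holds, and hence so do the conclusions of Theorem 1.*

The boundary condition in Theorem 2 is exactly that of [Ba]. A singularity that is non-removable in the sense of [Ba] has no continuous extension (see §6). Thus Theorem 2 contains Baratta's theorem and removes (TC) for all $s$. It also lowers $C^2$ to $C^1$, and admits $N=2s$, nonnegative solutions and a larger class of $f$. Consequently the torsion classification [Ba, Corollary 1.3] holds for $C^1$ sets.

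With $\Gamma=\emptyset$, the two theorems contain the rigidity results of [FJ, DM, De] for nonzero boundary data. We do not treat $c_0=0$, or boundary conditions imposed only almost everywhere as in [FZ].

### Method

We use no corner lemma and no boundary Schauder theory.

In §§3–4 we show that (B) forces $\partial\Omega$ to be locally a Lipschitz graph with arbitrarily small constant. Regularity of flat free boundaries is known for the nonlocal one-phase problem [DSS, RW]. We give a direct proof that allows a right-hand side. It combines the doubling of variables of Ishii and Lions [IL] with an iteration modelled on Caffarelli's improvement of $\varepsilon$-monotonicity [Ca].

In §5 we push the moving plane slightly past its critical position, so that the reflection inequality fails by a small amount $m$. We restore the inequality by a Möbius deformation of size $m$, which perturbs the equation and the boundary condition by $O(m)$. The deformation also acts on the other side of the plane. By nonlocality, this gives a gain of order $m/d$ at a boundary contact point at distance $d$ from the plane. Since $d\to0$, the gain exceeds the error.

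## 2. Tools

Let $K(z)=k_{N,s}|z|^{-N-2s}$ be the kernel of $\mathcal L$, and let $L^1_s=L^1\big((1+|x|)^{-N-2s}dx\big)$. Fix $\theta$ with $\max\{1,2s\}<\theta<\min\{2,1+2s\}$. A function in $L^1_s$ is *regular* near $x$ if it is $C^\theta$ near $x$. In that case $\mathcal L$ can be evaluated pointwise at $x$.

Fix $\eta\in C_c^\infty(B_1)$ with $0\le\eta\le1$ and $\eta=1$ on $B_{1/2}$. We write $\eta_r(x)=\eta((x-x_0)/r)$, where the centre $x_0$ is given by the context.

We use the following standard facts [Bu, FR, RS1].

* The function $(x_N)_+^s$ is $s$-harmonic in $\{x_N>0\}$. The function $|x|^{2s-N}$, and $\log|x|$ when $N=2s$, is $s$-harmonic away from $0$. In $B_R$, $\mathcal L(R^2-|x|^2)_+^s$ is a positive constant independent of $R$.

* *Interior estimates.* Let $\mathcal Lv=g$ in $\mathcal D'(B_1)$. For $\beta<2s$, the norm $\|v\|_{C^\beta(B_{1/2})}$ is controlled by $\|v\|_{L^1_s}+\|v\|_{L^\infty(B_1)}+\|g\|_{L^\infty(B_1)}$. Adding $\|g\|_{C^\alpha(B_1)}$ controls $\|v\|_{C^{\alpha+2s}(B_{1/2})}$, for noninteger exponents.

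* *Poisson formula.* If $v\in L^1_s$ is continuous near $\overline B_r$ and $\mathcal Lv=g\in L^\infty(B_r)$ in $B_r$, then in $B_r$
$$v(y)=a_{N,s}\int_{|z|>r}\Big(\frac{r^2-|y|^2}{|z|^2-r^2}\Big)^s\frac{v(z)}{|y-z|^N}\,dz+\mathcal G_rg(y).\tag{2.1}$$
The Green operator $\mathcal G_r$ is positive, and $\mathcal G_r1=(a_{N,s}/k_{N,s})(r^2-|y|^2)^s$.

Iterating the interior estimates shows that $u$ is regular in $\{u>0\}\setminus\Gamma$.

Part (b) of the next lemma is the usual computation for antisymmetric functions [FJ, CLL], with the even part retained.

**Lemma 2.1.** *Let $Z\in L^1_s$.*

*(a) Suppose that $Z$ and the distribution $\mathcal LZ$ are continuous near $x$, and that $Z(x)=\inf Z\le0$. Then*
$$\mathcal LZ(x)\le-\int Z^+(y)K(x-y)\,dy.$$

*(b) Let $\Sigma$ be an open half-space, and let $\bar y$ be the reflection of $y$ in $\partial\Sigma$. Suppose that $Z$ is regular near $x\in\Sigma$ and that $Z(x)=\inf_\Sigma Z\le0$. Then*
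$$\mathcal LZ(x)\le-\int_\Sigma Z^+(y)\big[K(x-y)-K(x-\bar y)\big]dy-\int_\Sigma\big[Z(y)+Z(\bar y)\big]K(x-\bar y)\,dy .$$

*Proof.* (a) Apply (2.1) to $Z-Z(x)\ge Z^+$ at the centre of $B_r(x)$. Divide by $r^{2s}$ and let $r\to0$.

(b) We have
$$\mathcal LZ(x)=\int_\Sigma[Z(x)-Z(y)][K(x-y)-K(x-\bar y)]\,dy+\int_\Sigma[2Z(x)-Z(y)-Z(\bar y)]K(x-\bar y)\,dy,$$
and $K(x-y)>K(x-\bar y)$ for $x,y\in\Sigma$. ∎

**Lemma 2.2.** *Let $[V]_{C^s(\mathbb R^N)}\le C_0$, $V(x_0)=0$ and $r\le1$. If $V$ is regular near $x\in B_r(x_0)$ and $|\mathcal LV(x)|\le C_0$, then $|\mathcal L(\eta_rV)(x)|\le CC_0r^{-s}$.*

*Proof.* Use the product rule
$$\mathcal L(jV)(x)=j(x)\mathcal LV(x)+V(x)\mathcal Lj(x)-\int(j(x)-j(y))(V(x)-V(y))K(x-y)\,dy\tag{2.2}$$
with $j=\eta_r$. We have $|V(x)|\le C_0r^s$, $|\mathcal L\eta_r|\le Cr^{-2s}$, and $\int\min\{1,|z|/r\}|z|^sK(z)\,dz=Cr^{-s}$. ∎

For $q,b,\xi\in\mathbb R^N$, put $z=x-q$ and define the Möbius map
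$$\phi_{q,b,\xi}(x)=q+\xi+\frac{z+|z|^2b}{1+2b\cdot z+|b|^2|z|^2}.$$
It is a composition of translations and two inversions. Its conformal factor is $|\phi'(x)|=(1+2b\cdot z+|b|^2|z|^2)^{-1}$. For $|b||z|\le1/2$,
$$\phi_{q,b,\xi}(x)=x+\xi+|z|^2b-2(b\cdot z)z+O(|b|^2|z|^3).\tag{2.3}$$
The vector $|z|^2b-2(b\cdot z)z$ has length $|b||z|^2$.

**Lemma 2.3.** *Let $V\in C^s(\mathbb R^N)$ be supported in $B_M$. Let $\phi=\phi_{q,b,\xi}$, where $|q|\le M$ and $|b|+|\xi|$ is small in terms of $M$. Then*
$$|V\circ\phi-V|\le C(|b|+|\xi|)^s\|V\|_{C^s}\quad\text{in }\mathbb R^N.$$
*If $x\in B_M$ and $V$ is regular near $\phi(x)$, then*
$$|\mathcal L(V\circ\phi)(x)-(\mathcal LV)(\phi(x))|\le C|b|\big(\|V\|_{C^s}+|(\mathcal LV)(\phi(x))|\big).$$

*Proof.* The function $W=V\circ\phi$, set to $0$ at the pole of $\phi$, is supported in $B_{M+1}$ and satisfies $\|W\|_{C^s}\le C\|V\|_{C^s}$. The first claim follows from (2.3).

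Two applications of the Kelvin transform [RS1, Appendix A] give
$$\mathcal L\big(|\phi'|^{(N-2s)/2}W\big)=|\phi'|^{(N+2s)/2}(\mathcal LV)\circ\phi .$$
Choose $j$ equal to $|\phi'|^{(N-2s)/2}$ on $B_{M+1}$, with $\|j-1\|_{C^2(\mathbb R^N)}\le C|b|$. By (2.2), the left side equals $j\mathcal LW+O(|b|\|V\|_{C^s})$. Divide by $j$. ∎

## 3. Blow-ups are half-spaces

In §§3–6 we assume (B). Dividing $u$ by $c_0$ and modifying $f$ accordingly, we take $c_0=1$.

Choose $r_0\in(0,1)$ so that $\{\delta\le4r_0\}$ does not meet $\Gamma$, and $\frac12\delta^s\le u\le2\delta^s$ on this set. Let $\chi$ be a smooth cutoff equal to $1$ on $\{\delta\le2r_0\}$ and to $0$ on $\{\delta\ge3r_0\}$. Put $U=\chi u$. Then
$$\mathcal LU=f(u)+g_0\quad\text{in }\{0<\delta<r_0\},\qquad g_0=K*(u-U),\tag{3.1}$$
and $g_0$ is bounded and Lipschitz on $\{\delta<r_0\}$.

Let $x\in\Omega$ with $r=\delta(x)<r_0/2$. The function $y\mapsto r^{-s}U(x+ry)$ is at most $C(1+|y|)^s$, and its fractional Laplacian is $O(r^s)$ in $B_1$. It is therefore bounded in $C^s(B_{1/2})$. Together with $U\le C\delta^s$, this gives $U\in C^s(\mathbb R^N)$.

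The same rescaled function takes values in $[1/8,4]$ on $B_{3/4}$. By (1.1), $t\mapsto f(r^st)$ is Lipschitz on this interval, uniformly in $r$. Iterating the interior estimates therefore gives
$$\|r^{-s}U(x+r\,\cdot)\|_{C^\theta(B_{1/2})}\le C,\qquad\text{and hence}\qquad|\nabla U|\le C\delta^{s-1}\ \text{ in }\Omega.\tag{3.2}$$

**Lemma 3.1.** *(a) There is $r_1>0$ such that, for all $x\in\overline\Omega$ and $0<r\le r_1$, some point $p$ satisfies $|p-x|\le4r$ and $\delta(p)\ge r$.*

*(b) Let $Q_k\in\partial\Omega$, $r_k\to0$ and $\Omega_k=(\Omega-Q_k)/r_k$. Along a subsequence there is a unit vector $e$ such that:*

* *$\delta(Q_k+r_ky)/r_k\to(y\cdot e)_+$ locally uniformly;*
* *$r_k^{-s}U(Q_k+r_ky)\to(y\cdot e)^s$ in $C^1_{\rm loc}(\{y\cdot e>0\})$;*
* *each compact subset of $\{y\cdot e<0\}$ is eventually disjoint from $\overline{\Omega_k}$.*

*Proof.* In the setting of (b), a subsequence of the rescaled distance functions converges locally uniformly to $d_\infty=\operatorname{dist}(\cdot,F)$, where $F$ is closed and $0\in F$. By (B), the rescalings of $U$ converge to $d_\infty^s$. They are bounded by $C|y|^s$, so (3.1) shows that $d_\infty^s$ is $s$-harmonic in $\mathbb R^N\setminus F$.

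We claim that $F$ is a half-space unless $F=\mathbb R^N$. Since $d_\infty$ is differentiable off $F$, every point has a unique nearest point in $F$. By Motzkin's theorem, a closed set with this property is convex. Take $y\notin F$, let $p\in F$ be its nearest point, and put $e=(y-p)/|y-p|$. The function $d_\infty(x)^s-((x-p)\cdot e)_+^s$ is nonnegative, is $s$-harmonic near $y$, and vanishes at $y$. By Lemma 2.1(a) it vanishes identically. This proves the claim.

Next, there is $r_1>0$ such that each $x\in\Omega$ with $\delta(x)\le r_1$ admits a point $x'$ with
$$|x'-x|\le2\delta(x),\qquad\delta(x')\ge2\delta(x).$$
Otherwise, take counterexamples $x_k$ with $r_k=\delta(x_k)\to0$, and blow up at nearest boundary points. The limit is not identically zero, so it is the distance to a half-space. If $e$ is the direction in which it increases, then $x_k'=x_k+2r_ke$ satisfies $\delta(x'_k)/r_k\to3$, a contradiction.

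For $x\in\Omega$, iterate $x\mapsto x'$ until $\delta\ge r$. The total displacement is at most $4r$. This proves (a) in $\Omega$, and by approximation in $\overline\Omega$.

Finally, let $y_k\in\overline{\Omega_k}$ with $y_k\to y$. By (a), $\max_{\overline B_{4r}(y)}d_\infty\ge r$ for all $r>0$, so $y\in\overline{\{d_\infty>0\}}$. Taking $y_k=0$ shows that $F$ is a half-space with $0\in\partial F$. General sequences $y_k$ give the third assertion of (b). The $C^1$ convergence follows from (3.2). ∎

Part (a) has two consequences for small $r$:
$$|\Omega\cap B_r(x_0)|\ge cr^N\quad\text{if }x_0\in\overline\Omega,\tag{3.3}$$
$$u\ge r^s/2\ \text{ on some ball of radius $r$ in }B_{9r}(x_0)\setminus B_r(x_0)\quad\text{if }x_0\in\partial\Omega.\tag{3.4}$$

**Lemma 3.2.** *Let $x_0\in\partial\Omega$, and let $\phi$ be a Möbius map, possibly orientation reversing, with $\phi(x_0)\in\mathbb R^N\setminus\Omega$. If $u\circ\phi\ge\mu u$ near $x_0$, then $\mu\le|\phi'(x_0)|^s$.*

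*Proof.* By Lemma 3.1(b), there are $x_k\to x_0$ with $\delta(x_k)/|x_k-x_0|\to1$. By (B),
$$u(x_k)=(1+o(1))|x_k-x_0|^s,\qquad u(\phi(x_k))\le(1+o(1))|\phi(x_k)-\phi(x_0)|^s.$$
Divide and let $k\to\infty$. ∎

## 4. The boundary is a Lipschitz graph

Write $x=(x',x_N)$.

**Proposition 4.1.** *Let $Q\in\partial\Omega$ and $0<L\le1/10$. In suitable orthonormal coordinates, $\Omega$ coincides near $Q$ with $\{x_N>\varphi(x')\}$, where $\varphi$ is $L$-Lipschitz.*

For an orthogonal matrix $O$ and $r<\min\{r_0,r_1\}/8$, set
$$D=\{x:Q+rOx\in\Omega\},\qquad V(x)=r^{-s}\eta(x/8)\,U(Q+rOx).$$
Then $V$ is supported in $B_8$ and equals the rescaling of $u$ in $B_4$. Moreover $\|V\|_{C^s}\le C$, and $|\mathcal LV|\le C$ in $D\cap B_4$ by Lemma 2.2. All constants in this section are independent of $Q$, $O$ and $r$.

We say that $P(t,\ell,R)$ holds if
$$y_N-x_N\le\ell|y'-x'|+t\qquad\text{for all }x\in\overline D\cap\overline B_R,\ \ y\in\overline B_R\setminus D.$$
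Put $\gamma=s/(10(N+1))$.

**Lemma 4.2.** *There is $t_*>0$ such that, for $0<t\le t_*$, $0\le\ell\le1/10$ and $1\le R\le2$,*
$$P(t,\ell,R)\ \Longrightarrow\ P\big(t/2,\ \ell+t^\gamma,\ R-2t^{1/4}\big).$$

*Proof.* Put
$$\rho=t^{1/4},\qquad T=t^{1-\gamma},\qquad\beta=8t^{1/2}.$$
For small $t$ we have $t\ll T\ll\rho$ and $\beta T^2\ll t$. Also $\beta\rho^2=8t$. Define
$$\omega(\tau)=\ell\tau+t\sqrt{\tau/T},\qquad G(\zeta)=\zeta_N-\omega(|\zeta'|),\qquad G_0(\zeta)=\zeta_N-\ell|\zeta'|.$$
The function $G_0$ is superadditive and $2$-Lipschitz, and $G\le G_0$.

Suppose that $P(t,\ell,R)$ holds and that a pair $(\hat x,\hat y)$ violates the conclusion. Since $\sqrt a\le\frac14+a$, we have $G(\hat y-\hat x)>t/4$.

*Step 1: an extremal pair.* Let $\psi=\phi_{\hat x,\beta e_N,0}$. On $\overline B_\rho(\hat x)$ we have $|\psi(x)-x|\le2\beta|x-\hat x|^2\le16t$. Let $(x_0,y_0)$ attain
$$m=\max\big\{G(y-\psi(x)):\ x\in\overline D\cap\overline B_\rho(\hat x),\ y\in\overline B_R\setminus D\big\}>t/4,$$
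and put $\xi=y_0-\psi(x_0)$. By $P(t,\ell,R)$ we have $G_0(\xi)\le33t$.

Every $\zeta$ with $G(\zeta)>0$ and $G_0(\zeta)\le33t$ satisfies $|\zeta|\le CT$. Hence
$$|\xi|+|\hat y-\hat x|+|y_0-x_0|\le CT.$$

Let $z=x_0-\hat x$. Applying $P(t,\ell,R)$ to $(x_0,\hat y)$ and to $(\hat x,y_0)$ gives $|z_N|\le|z|/10+C_1T$. If $|z|\ge10C_1T$, then $|z_N|\le|z|/5$, and (2.3) yields
$$G_0(\psi(x_0)-x_0)\ge\beta\big(|z|^2-2z_N^2-2\ell|z_N||z|\big)-C\beta^2|z|^3\ge\tfrac12\beta|z|^2.$$
If $|z|<10C_1T$, then $G_0(\psi(x_0)-x_0)\ge-C\beta T^2$. By superadditivity,
$$t\ge G_0(y_0-x_0)\ge t/4+G_0(\psi(x_0)-x_0).$$
In both cases we conclude that
$$|x_0-\hat x|<\rho/2,\qquad G_0(y_0-x_0)\ge t/5.\tag{4.1}$$

*Step 2: $|\xi'|\ge t$.* We claim that $|y_0-x_0|\ge100t$ if $t_*$ is small.

If not, take counterexamples with $t\to0$ along which $\ell$ and $O$ converge. Blow up $D$ at scale $t$ about a point of $\partial D$ on the segment $[x_0,y_0]$. This point lies in $B_{R-\rho}$, and $\rho/t\to\infty$. Lemma 3.1(b) gives a limiting half-space $\{x\cdot e>0\}$.

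In the limit, $P(t,\ell,R)$ gives $G_0(\zeta)\le1$ whenever $\zeta\cdot e<0$. By homogeneity and continuity, $G_0\le0$ on $\{\zeta\cdot e\le0\}$. But any limit $\zeta$ of $(y_0-x_0)/t$ satisfies $\zeta\cdot e\le0$, and $G_0(\zeta)\ge1/5$ by (4.1). This proves the claim.

Thus $|\xi|\ge84t$. Since $0<\xi_N\le|\xi'|/10+33t$, we obtain $\tau:=|\xi'|\ge t$. If $N=1$, this is already a contradiction.

*Step 3: an inclusion with a gap.* Let $\phi=\psi+\xi$. It maps $B_\rho(\hat x)$ into $B_R$, and
$$\phi\big(D\cap B_\rho(\hat x)\big)\subset D.\tag{4.2}$$
Indeed, if $x\in D\cap B_\rho(\hat x)$ and $\phi(x)\notin D$, then $(x,\phi(x))$ attains $m$. Moving $x$ slightly so that $\psi(x)$ moves in the direction $-e_N$ gives a larger value, which is impossible. Since $\phi(x_0)=y_0\notin D$, it follows that $x_0\in\partial D$.

By the strict concavity of the square root and Step 2,
$$\Delta:=\omega(\tau)-\tfrac12\omega(\tau/2)-\tfrac12\omega(3\tau/2)\ge ct^{1+\gamma/2}.$$
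The point $\zeta_0=(\xi'/2,\ m+\omega(\tau/2)+\Delta)$ satisfies $|\zeta_0|\le CT$ and
$$G(\zeta_0)=G(2\xi-\zeta_0)=m+\Delta.$$
Put $p=\psi^{-1}(y_0-\zeta_0)$ and $t_1=t^{1+\gamma}$. Then $|p-x_0|\le CT$ and $t_1\ll\Delta$.

For $x\in B_{2t_1}(p)$, the point $\zeta=y_0-\psi(x)$ is within $4t_1$ of $\zeta_0$, and $\phi(x)-\psi(x_0)=2\xi-\zeta$. Since $|\nabla G|\le2$ where $|\zeta'|\ge t/4$, we get
$$G(y_0-\psi(x))>m,\qquad G(\phi(x)-\psi(x_0))>m.$$
By the definition of $m$, this means that $x\notin\overline D$ and $\phi(x)\in D$. Consequently,
$$V=0\quad\text{and}\quad V\circ\phi\ge ct_1^s\qquad\text{in }B_{t_1}(p).\tag{4.3}$$

*Step 4: a barrier.* Centre the cutoffs at $x_0$. By (3.4), for $x\in D\cap B_{\rho/2}(x_0)$,
$$\mathcal L(\eta_\rho V)(x)=\mathcal LV(x)+\int(1-\eta_\rho(y))V(y)K(x-y)\,dy\ge c\rho^{-s}.$$
Hence, for a small fixed $\sigma>0$, the nonnegative function $\Theta=\eta_\rho V+\sigma\rho^s(1-\eta_{\rho/2})$ satisfies
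$$\mathcal L\Theta\ge c\rho^{-s}\ \text{ in }D\cap B_{\rho/2}(x_0),\qquad\Theta\ge\sigma\rho^s\ \text{ outside }B_{\rho/2}(x_0),\qquad\Theta=V\ \text{ near }x_0.$$

Set
$$Z=V\circ\phi-V+A\rho^s\Theta-\kappa\,\eta_TV,\qquad\kappa=c_1(t_1/T)^{N+s}.$$
By Lemma 2.3 and (4.2), $|V\circ\phi-V|\le C\rho^{2s}$ in $\mathbb R^N$ and $|\mathcal L(V\circ\phi-V)|\le C$ in $D\cap B_{\rho/2}(x_0)$. So we can fix $A$ large enough that $Z\ge0$ outside $D\cap B_{\rho/2}(x_0)$, and
$$\mathcal LZ\ge1-\kappa\,\mathcal L(\eta_TV)\qquad\text{in }D\cap B_{\rho/2}(x_0).$$

Suppose that $Z$ has a negative minimum at $x$. Then $\mathcal LZ(x)\le0$, so $\mathcal L(\eta_TV)(x)>0$. This forces $x\in B_T(x_0)$, because $\eta_TV\ge0$ vanishes outside that ball. Lemma 2.2, Lemma 2.1(a) and (4.3) now give
$$-C\kappa T^{-s}\le\mathcal LZ(x)\le-c\,t_1^{N+s}T^{-N-2s}.$$
This is false for a small fixed $c_1$.

Thus $Z\ge0$, and $V\circ\phi\ge(1+\kappa-A\rho^s)V$ near $x_0$. By Lemma 3.2,
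$$\kappa\le A\rho^s+C\beta\le Ct^{s/4}.$$
But $\kappa=c_1t^{2\gamma(N+s)}\ge c_1t^{s/5}$. This is a contradiction for small $t$. ∎

*Proof of Proposition 4.1.* Choose $t_0\le t_*$ so small that
$$\sum_{k\ge0}(2^{-k}t_0)^\gamma\le L,\qquad\sum_{k\ge0}2(2^{-k}t_0)^{1/4}\le1.$$
By Lemma 3.1(b), we can choose $r$ and $O$ so that $P(t_0,0,2)$ holds. Iterating Lemma 4.2 gives $P(0,L,1)$.

A point $a\in\partial D\cap B_1$ can play either role in $P(0,L,1)$. Hence, within $B_1$, the cone $a+\{\zeta_N>L|\zeta'|\}$ lies in $D$, and the opposite cone misses $\overline D$. Taking $a=0$ shows that every vertical line near $0$ meets $\partial D$ near $0$. The cone property at these intersection points proves the proposition. ∎

In particular, $\Omega$ is a Lipschitz set, so $\delta^{s-1}\in L^1(\Omega)$. Applying (3.2) to $(U-\varepsilon)_+$ and letting $\varepsilon\to0$ shows that $U\in W^{1,1}(\mathbb R^N)$.

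Define a continuous function on $\mathbb R^N\setminus\Gamma$ by
$$h=u^{1/s}\ \text{ in }\Omega\setminus\Gamma,\qquad h=-\operatorname{dist}(\cdot,\Omega)\ \text{ outside }\Omega.$$
Thus $u=h_+^s$.

**Corollary 4.3.** *Let $\sigma=1/100$. For every $Q\in\partial\Omega$ there are a unit vector $e$ and $r\in(0,r_0/2)$ such that*
$$|h(y)-h(x)-e\cdot(y-x)|\le\sigma|y-x|\qquad\text{for }x,y\in B_{2r}(Q).\tag{4.4}$$

*Proof.* Apply Proposition 4.1 with $L=\sigma/2$. Let $e=e_N$ and $\mathcal C=\{\zeta_N>L|\zeta'|\}$. Any unit vector $e^*$ with $e^*\cdot\zeta\ge0$ on $\mathcal C$ satisfies $|e^*-e|\le L$.

Let $x_k\to Q$ in $\Omega$, and blow up at nearest boundary points at scale $\delta(x_k)$. By Lemma 3.1(b), a subsequence of $\nabla h(x_k)$ converges to the inner normal $e^*$ of a half-space containing $\mathcal C$. Hence $|\nabla h-e|\le\sigma$ in $\Omega$ near $Q$.

At almost every $x\notin\overline\Omega$ near $Q$, we have $\nabla h(x)=(p-x)/|p-x|$, where $p$ is the nearest point of $\overline\Omega$. Near $p$, the ball $B_{|p-x|}(x)$ misses $p+\mathcal C$. Hence $|\nabla h(x)-e|\le L$.

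Since $h$ is continuous across the Lipschitz graph $\partial\Omega$, these bounds give (4.4). ∎

## 5. Moving planes without a corner lemma

Let $\Sigma_\lambda=\{x_1>\lambda\}$. Write $x^\lambda$ for the reflection of $x$ in $\partial\Sigma_\lambda$, and put $w_\lambda(x)=u(x^\lambda)-u(x)$. Set $\lambda_0=0$ if $\Gamma=\{0\}$, and $\lambda_0=-\infty$ if $\Gamma=\emptyset$.

Call $\lambda>\lambda_0$ *admissible* if $w_\lambda\ge0$ in $\Sigma_\lambda\setminus\Gamma^\lambda$. All large $\lambda$ are admissible. Define
$$\lambda_*=\inf\{\lambda>\lambda_0:\text{ every }\mu\ge\lambda\text{ is admissible}\}.$$
This number is finite, since $u\not\equiv0$ has bounded support.

**Proposition 5.1.** *If $\lambda_*>\lambda_0$, then $w_{\lambda_*}\equiv0$.*

*Proof.* Write $\Sigma$, $\bar x$ and $w$ for $\Sigma_{\lambda_*}$, $x^{\lambda_*}$ and $w_{\lambda_*}$. By continuity, $\lambda_*$ is admissible. Suppose that $w\not\equiv0$. Then $w\ge c>0$ on some ball compactly contained in $\Sigma\setminus\Gamma^{\lambda_*}$.

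Admissibility of all $\lambda\ge\lambda_*$ implies that $u$ is nonincreasing in $x_1$ on $\overline\Sigma$. Since $u>0$ in $\Omega$ near $\partial\Omega$, it follows that $u>0$ in $\Omega\cap\overline\Sigma$. By compactness and (B),
$$h\ge c\,\delta\quad\text{in }\Omega\cap\Sigma_\lambda,\quad\text{for all }\lambda\text{ near }\lambda_*.\tag{5.1}$$

**Step 1: strict inequality away from the plane.** We prove that
$$\liminf_{y\to\bar x_0,\ y\notin\Gamma}u(y)>u(x_0)\qquad\text{for every }x_0\in\overline\Omega\cap\Sigma.\tag{5.2}$$

We first define an auxiliary function $\Psi\ge0$. If $\Gamma=\emptyset$, let $\Psi=0$. Otherwise, let $\Psi$ be $|x-\bar0|^{2s-N}$ (or $-\log|x-\bar0|$ if $N=2s$) times a smooth cutoff that equals $1$ near $\bar0$ and has small support. Then $\Psi\to\infty$ at $\bar0$, and $\mathcal L\Psi$ is bounded on $\mathbb R^N\setminus\{\bar0\}$.

Fix a small $r$ such that $\overline B_r(x_0)\subset\Sigma$ and $\mathcal L(\eta_ru)$ is bounded in $\Omega\cap B_r(x_0)$. This is possible by Lemma 2.2 if $x_0\in\partial\Omega$, and by interior regularity if $x_0\in\Omega$. For $0<\varepsilon<\kappa<1$, consider
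$$Z=w+\varepsilon\Psi-\kappa\eta_ru.$$
If $Z$ is negative somewhere in $\Sigma$, its minimum over $\Sigma$ is attained at some $x\in\Omega\cap B_r(x_0)$ with $\bar x\notin\Gamma$. There $0<u(x)\le u(\bar x)\le(1+\kappa)u(x)$. So $Z$ is regular near $x$, and (1.1) gives $\mathcal LZ(x)\ge-C\kappa$. On the other hand, Lemma 2.1(b) and the ball on which $w\ge c$ give $\mathcal LZ(x)\le-c+C\kappa$. These inequalities are incompatible for small $\kappa$. Letting $\varepsilon\to0$, we obtain
$$u(\bar x)\ge(1+\kappa)u(x)\quad\text{near }x_0.$$

This proves (5.2) when $x_0\in\Omega$. When $x_0\in\partial\Omega$, it shows, by Lemma 3.2, that $\bar x_0\in\Omega$. In that case, take $r$ small and consider instead
$$Z(x)=u(\bar x)+\varepsilon\Psi(x)-\kappa r^s\eta_r(x).$$
At a negative global minimum $x$ we would have $x\in B_r(x_0)$, $\bar x\in\Omega\setminus\Gamma$ and $u(\bar x)\le1$. Thus $\mathcal LZ(x)\ge-C-C\kappa r^{-s}$. But $Z\ge u\ge r^s/2$ on the ball in (3.4), so Lemma 2.1(a) gives $\mathcal LZ(x)\le-cr^{-s}$. This is impossible for small $\kappa$ and $r$. Hence $u\ge\kappa r^s$ near $\bar x_0$, and (5.2) follows.

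**Step 2: the defect.** By the definition of $\lambda_*$, there is a sequence of non-admissible values $\lambda\uparrow\lambda_*$. We work far along this sequence and pass to subsequences freely. Constants are independent of $\lambda$.

The set
$$E_\lambda=\{x\in(\overline\Omega\cap\Sigma_\lambda)\setminus\Gamma^\lambda:\ h(x)>h(x^\lambda)\}$$
is nonempty. On it, $u(x^\lambda)\le u(x)$. Therefore (5.2) implies
$$\sup_{x\in E_\lambda}(x_1-\lambda)\to0.\tag{5.3}$$
In particular, $E_\lambda$ stays away from $\Gamma^\lambda$. So
$$m=\max_{x\in E_\lambda}\big(h(x)-h(x^\lambda)\big)>0$$
is attained at some point $p$, and $m\to0$. We may assume that $p\to Q\in\overline\Omega\cap\partial\Sigma$.

Almost everywhere in $\Omega\cap\Sigma_\lambda$ we have $w_\lambda^-\le h^s-(h-m)_+^s\le mh^{s-1}$. Elsewhere in $\Sigma_\lambda$ we have $w_\lambda^-=0$. By (5.1) and the integrability of $\delta^{s-1}$,
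$$\int_{\Sigma_\lambda}w_\lambda^-\le Cm.\tag{5.4}$$

**Step 3: a deformation of $u$.** Let $q=(p+p^\lambda)/2$ and $B=B_r(q)$, where $r>0$ is chosen below and depends only on $Q$. The ball $B$ is symmetric about $\partial\Sigma_\lambda$. We construct a function $v$ and a point $x_0\in E_\lambda\cap B_{r/2}(q)$ with three properties.

* **(V1)** $v=u$ outside $B$, $v\ge u$ in $B$, and $v\ge(h+m/3)^s$ in $B\cap\overline\Omega$.
* **(V2)** $v(x^\lambda)\ge u(x)$ for $x\in B\cap\Sigma_\lambda$, with equality at $x_0$.
* **(V3)** In $B_{3r/4}(q)\cap\{v>0\}$, the function $v$ is regular and $\mathcal Lv\ge f(v)-Cm$.

*Case $Q\in\Omega$.* Choose $r$ so that $\overline B_{2r}(Q)\subset\{u>0\}\setminus\Gamma$. Set $v=(h+m)^s$ in $B$, $v=u$ outside $B$, and $x_0=p$. Properties (V1) and (V2) are immediate. Since $\|v-u\|_{C^\theta(B)}\le Cm$, property (V3) holds as well.

*Case $Q\in\partial\Omega$.* Take $e$, $r$ and $\sigma$ from Corollary 4.3. For $m/2\le a\le2m$, put
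$$\beta=8m/r^2,\qquad\phi_a=\phi_{q,\beta e,ae},\qquad H_a=(1+8\beta r)\,h\circ\phi_a.$$
For $y\in\overline B$ and $z=y-q$, (2.3) and (4.4) give
$$\Big|H_a(y)-h(y)-\big[a+\beta|z|^2-2\beta(e\cdot z)^2+8\beta r\,h(y)\big]\Big|\le\sigma(a+\beta|z|^2)+Cm^2.\tag{5.5}$$
Since $h(q)\to0$, (4.4) also gives $h(y)\le2r$ and
$$(e\cdot z)^2\le2h(y)^2+2\sigma^2|z|^2+o(1).$$
If $h(y)\ge-m$, then $8\beta r\,h(y)-4\beta h(y)^2\ge-Cm^2$. Hence
$$H_a(y)\ge h(y)+\tfrac34a+\tfrac12\beta|y-q|^2\qquad\text{if }y\in\overline B\text{ and }h(y)\ge-m.\tag{5.6}$$
At $y=p^\lambda$, both $z$ and $h(y)$ tend to $0$. So (5.5) gives
$$H_a(p^\lambda)\le h(p^\lambda)+\tfrac32a.\tag{5.7}$$

Consider the continuous function
$$\mu(a)=\min\big\{H_a(x^\lambda)-h(x):\ x\in\overline\Omega\cap\overline{\Sigma_\lambda}\cap\overline B\big\}.$$
For these $x$ we have $h(x^\lambda)\ge h(x)-m\ge-m$. Thus $\mu(2m)>0$ by (5.6), while $\mu(m/2)<0$ by (5.7). Fix $a$ with $\mu(a)=0$, and let $x_0$ be a minimum point. By (5.6),
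$$m\ge h(x_0)-h(x_0^\lambda)\ge\tfrac38m+4m|x_0-q|^2/r^2.$$
So $x_0\in E_\lambda\cap B_{r/2}(q)$. Using (4.4), we also obtain
$$m\le C|x_0-x_0^\lambda|.\tag{5.8}$$

Write $\phi=\phi_a$, and define
$$v=(H_a)_+^s=(1+8\beta r)^s\,u\circ\phi\quad\text{in }B,\qquad v=u\quad\text{outside }B.\tag{5.9}$$
Then (V1) follows from (5.6), and (V2) follows from $\mu(a)=0$.

To check (V3), put $\widetilde U=(1+8\beta r)^sU\circ\phi$. Then
$$v=\widetilde U+(u-U)+(U-\widetilde U)\mathbf 1_{\mathbb R^N\setminus B}.$$
On a fixed large ball, $\phi$ is $O(m)$-close to the identity in $C^1$. Since $U\in W^{1,1}$, it follows that $\|U-\widetilde U\|_{L^1}\le Cm$. If $y\in B_{3r/4}(q)$ and $v(y)>0$, then $\phi(y)\in\Omega$. Lemma 2.3, (3.1) and (1.1) give
$$\mathcal Lv(y)=f(u(\phi(y)))+g_0(\phi(y))-g_0(y)+O(m)=f(v(y))+O(m).$$
This proves (V3).

**Step 4: the contradiction.** Define
$$W(x)=v(x^\lambda)-u(x)+w_\lambda^-(x)\mathbf 1_{\Sigma_\lambda\setminus B}(x).$$
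By (V1) and (V2), $W\ge0$ in $\Sigma_\lambda$, $W(x_0)=0$, and
$$W(y)+W(y^\lambda)\ge v(y)-u(y)\ge0\qquad\text{for a.e. }y\in\Sigma_\lambda.\tag{5.10}$$
In $\Omega\cap\Sigma_\lambda\cap B_{3r/4}(q)$ we have $v(x^\lambda)\ge u(x)>0$. So $W$ is regular there, and (V3), (5.4) and (1.1) give
$$\mathcal LW\ge f(u+W)-f(u)-Cm\ge-CW/u-Cm.\tag{5.11}$$

Let $d=\frac12\operatorname{dist}(x_0,\partial\Sigma_\lambda)>0$. By (5.3), $d\to0$. In particular, $B_d(x_0)\subset\Sigma_\lambda\cap B_{3r/4}(q)$. By (3.3),
$$\int_{\Omega\cap B_d(x_0)}K(x-y^\lambda)\,dy\ge cd^{-2s}\qquad\text{for }x\in B_d(x_0).\tag{5.12}$$

*Suppose that $x_0\in\Omega$.* By (V1), $v-u\ge cm$ in $\Omega\cap B$. Lemma 2.1(b) and (5.10)–(5.12) give
$$-Cm\le\mathcal LW(x_0)\le-cm\,d^{-2s}.$$
This contradicts $d\to0$.

*Suppose that $x_0\in\partial\Omega$.* Then we are in the second case of Step 3, and $m\le Cd$ by (5.8). In $\Omega\cap B_d(x_0)$ we have $h\le Cd$, so (V1) gives
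$$u\le Cd^s,\qquad v-u\ge(h+m/3)^s-h^s\ge c_2md^{s-1}.$$
Set
$$Z=W-\kappa\eta_du,\qquad\kappa=c_3m/d,$$
where $c_3>0$ is a small constant. By (5.10), $Z(y)+Z(y^\lambda)$ is nonnegative in $\Sigma_\lambda$ and is at least $\frac12c_2md^{s-1}$ in $\Omega\cap B_d(x_0)$.

If $Z$ is negative somewhere in $\Sigma_\lambda$, its minimum over $\Sigma_\lambda$ is attained at some $x\in\Omega\cap B_d(x_0)$, where $W(x)<\kappa u(x)$. Lemma 2.1(b) and (5.12) give
$$\mathcal LZ(x)\le-c\,md^{-1-s},$$
with $c$ independent of $c_3$. On the other hand, (5.11) and Lemma 2.2 give
$$\mathcal LZ(x)\ge-C\kappa-Cm-C\kappa d^{-s}\ge-C'(c_3+d^{1+s})\,md^{-1-s}.$$
These inequalities are incompatible once $c_3$ is fixed small enough and $d$ is small.

Hence $Z\ge0$ in $\Sigma_\lambda$. By (5.9), this means that
$$(1+8\beta r)^s\,u(\phi(x^\lambda))\ge(1+\kappa)\,u(x)\quad\text{near }x_0.$$
Moreover $\phi(x_0^\lambda)\notin\Omega$, because $v(x_0^\lambda)=0$ and $u>0$ in $\Omega\cap B_{2r}(Q)$. Lemma 3.2, applied to $x\mapsto\phi(x^\lambda)$, yields
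$$1+c_3m/d\le(1+8\beta r)^s|\phi'(x_0^\lambda)|^s\le1+Cm.$$
This again contradicts $d\to0$. ∎

## 6. Proof of Theorem 1

Proposition 5.1 applies in every direction. We distinguish three cases.

*The case $\Gamma=\emptyset$.* In every direction, $u$ is symmetric about the critical plane and nonincreasing beyond it. Each such plane contains the barycentre $x_*$ of $u$. Hence $u$ is a nonincreasing function of $|x-x_*|$.

*The case where $\Gamma=\{0\}$ and $u$ extends continuously to $0$.* Let $\varphi\in C_c^\infty(\Omega)$, and centre $\eta_\varepsilon$ at $0$. The function $\mathcal L(\varphi\eta_\varepsilon)$ has integral zero, and its absolute value is at most $C\varepsilon^N(\varepsilon+|x|)^{-N-2s}$. Since $N\ge2s$,
$$\Big|\int u\,\mathcal L(\varphi\eta_\varepsilon)\Big|\le C\varepsilon^{N-2s}\int\frac{|u(\varepsilon y)-u(0)|}{(1+|y|)^{N+2s}}\,dy\to0.$$
Testing with $\varphi(1-\eta_\varepsilon)$ therefore shows that the equation holds in $\mathcal D'(\Omega)$, and the first case applies.

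In this case $u$ is $C^\beta$ near $0$ for some $\beta>s$, and hence $W^{s,2}$ near $0$. So, for solutions in the class of [Ba], the singularity is removable in the sense used there.

*The case where $\Gamma=\{0\}$ and $u$ has no continuous extension.* The identity $w_\lambda\equiv0$ is impossible for $\lambda>0$, because $u$ is continuous at $0^\lambda$. By Proposition 5.1, $\lambda_*=0$ in every direction. Letting $\lambda\downarrow0$ in two opposite directions shows that $u$ is symmetric about each plane through $0$. Thus $u$ is a nonincreasing function of $|x|$, and we set $x_*=0$.

In all cases, $u>0$ in $\Omega$ near $\partial\Omega$. Radial monotonicity then gives $u>0$ throughout $\Omega\setminus\Gamma$. Therefore $\Omega$ is a ball $B_R(x_*)$.

It remains to prove strict monotonicity. Suppose that $u$ takes the same value at two points of $\Omega\setminus\{x_*\}$ on one ray from $x_*$. The plane bisecting them is admissible. At the outer point, both $w_\lambda$ and $\mathcal Lw_\lambda$ vanish. Lemma 2.1(b) then gives $w_\lambda\equiv0$. This is impossible, since the plane does not contain the centre of $\Omega$. ∎

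## 7. Proof of Theorem 2

Normalize $c_0=1$. Define $U=\chi u$ as in §3, now requiring only that $\{\delta\le4r_0\}$ miss $\Gamma$. Then (3.1) still holds, so $\mathcal LU$ is bounded and continuous in $\{0<\delta<r_0\}$.

*An upper bound.* Let $r=\delta(x)>0$ be small, and let $Q$ be a nearest boundary point. Then $x=Q+r\nu_Q$. In $B_r(x)$, formula (2.1) gives
$$U(y)=H(y)+O\big((r^2-|y-x|^2)^s\big),$$
where $H$ is the Poisson integral of $U\ge0$. Comparing the kernels at $y$ and $x$ gives
$$H(y)\ge2^{-N}(1-|y-x|^2/r^2)^sH(x).$$
Take $y=Q+t\nu_Q$, divide by $t^s$, and let $t\to0$. We obtain $H(x)\le Cr^s$. Thus $U\le C\delta^s$, and $U\in C^s(\mathbb R^N)$ as in §3.

*Blow-up.* Let $x_k\in\Omega$ with $r_k=\delta(x_k)\to0$, and let $Q_k$ be nearest boundary points. Choose coordinates with $\nu_{Q_k}=e_N$. Put $U_k(y)=r_k^{-s}U(Q_k+r_ky)$ and $\Omega_k=(\Omega-Q_k)/r_k$.

Since $\Omega$ is $C^1$, the sets $\Omega_k$ are locally epigraphs of functions converging uniformly to $0$. Along a subsequence, $U_k$ converges locally uniformly to a function that is $s$-harmonic in $\{y_N>0\}$, vanishes elsewhere, and is bounded by $C|y|^s$. By the half-space Liouville theorem [RS2, Theorem 4.1], such a function has the form $\alpha(y_N)_+^s$. Here $\alpha\ge0$. Since $u(x_k)/\delta(x_k)^s=U_k(e_N)\to\alpha$, it suffices to show that $\alpha=1$.

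*Suppose that $\alpha>1$.* Fix $\alpha'\in(1,\alpha)$ and a large $R$. Slide a ball of radius $R$ down the $y_N$-axis, inside $\Omega_k$, until it touches $\partial\Omega_k$. Its centre $z_k$ tends to $Re_N$. Put
$$Z_k(y)=U_k(y)-\alpha'\Big(\frac{R^2-|y-z_k|^2}{2R}\Big)_+^s.$$
By the boundary condition at the contact point, $Z_k$ takes negative values. So it has a negative global minimum at a point $y_k$ of the ball.

The limit of $Z_k$ is at least $(\alpha-\alpha')(y_N)_+^s$, so $y_k\to0$. Apply Lemma 2.1(a), keeping only the integral over $B_{1/2}(e_N)$. This gives
$$-CR^{-s}-o(1)\le\mathcal LZ_k(y_k)\le-c(\alpha-\alpha'),$$
with $c$ and $C$ independent of $R$. This is false for large $R$.

*Suppose that $\alpha<1$.* Fix $\alpha'\in(\alpha,1)$ and a large $M$. Choose $R$ so that $\alpha'(R/(R+M))^N\ge(\alpha+\alpha')/2$. Slide a ball of radius $R$ up the axis, outside $\Omega_k$, until it touches $\partial\Omega_k$. Its centre $z_k$ tends to $-Re_N$. The function
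$$\Xi_k(y)=\Big(\frac{|y-z_k|^2-R^2}{2R}\Big)_+^s\Big(\frac R{|y-z_k|}\Big)^N$$
is a positive multiple of the Kelvin transform of $(R^2-|y-z_k|^2)_+^s$. Hence $\mathcal L\Xi_k>0$ outside the closed ball.

Put $Z_k=\alpha'\Xi_k-\eta(\cdot/M)U_k$. By the boundary condition at the contact point, $Z_k$ takes negative values. So it has a negative global minimum at some $y_k\in\Omega_k\cap B_M$. On $\overline B_M\cap\{y_N\ge0\}$, the limit of $Z_k$ is at least
$$\tfrac12(\alpha'-\alpha)\big(y_N+|y|^2/(2R)\big)^s.$$
Thus $y_k\to0$. Using $U_k\le C|y|^s$ and Lemma 2.1(a), we get
$$-CM^{-s}-o(1)\le\mathcal LZ_k(y_k)\le-c(\alpha'-\alpha),$$
with $c$ and $C$ independent of $M$ and $R$. This is false for large $M$.

Therefore $\alpha=1$, and (B) holds. ∎
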